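\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{{\bf 1}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\begin{document}

\title{Wreath products do not preserve coarse embeddability\\ beyond Hilbert space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every $p>2$ we construct a finitely generated group $H$ that coarsely embeds into $L_p$ while $\Z_2\wr H$ does not, answering a question of Li. We also construct a finitely generated group $H$ that coarsely embeds into a uniformly convex space, while $\Z_2\wr H$ does not coarsely embed into any complex interpolation space with a Hilbertian endpoint. In particular, this wreath product embeds into no commutative or noncommutative $L_q$ space with $1<q<\infty$.
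\end{abstract}

\section{Introduction}

Let $G$ and $H$ be finitely generated groups. An element of $G\wr H$ is a pair $(a,z)$, where $a:H\to G$ is a finitely supported configuration of lamps and $z\in H$ is the position of a lamplighter. A step in the standard Cayley graph either moves $z$ to a neighbor or multiplies $a(z)$ by a generator of $G$.

Maps $F_n$ from metric spaces to a Banach space are \emph{equi-coarse embeddings} if there are nondecreasing unbounded functions $\rho_1,\rho_2$, independent of $n$, such that
\[
\rho_1(d(x,y))\le\|F_n(x)-F_n(y)\|\le\rho_2(d(x,y)).
\]
A single such map is a \emph{coarse embedding}. On connected graphs these maps are uniformly Lipschitz. We write $x\lesssim y$ when $x\le Cy$ for an absolute constant $C$.

A group that coarsely embeds into Hilbert space or into $\ell_p$, $p<\infty$, satisfies the Novikov conjecture \cite{Yu,KY}, so one wants to know which operations preserve embeddability. Extensions do not, as Arzhantseva and Tessera \cite{AT2} showed with a permutational wreath product. For ordinary wreath products, Cornulier, Stalder and Valette \cite{CSV} and Li \cite{Li} proved that coarse embeddability into Hilbert space is preserved. Their proofs lift a measure on cuts from $H$ to $G\wr H$, which handles $L_p$ only for $p\le2$. Li asked what happens for $p>2$ \cite[Remark 1.2]{Li}. The bi-Lipschitz analogue fails in Hilbert space \cite{Bo,LNP} and, by recent work \cite{ACC}, in $L_1$. Those examples are amenable, so they give no coarse obstruction.

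We answer Li's question negatively for every exponent.

\begin{thm}\label{thmp}
For every $p\in(2,\infty)$ there is a finitely generated group $H$ that coarsely embeds into $L_p$, such that $G\wr H$ does not coarsely embed into $L_p$ for any nontrivial finitely generated group $G$.
\end{thm}

Thus, for $1\le p<\infty$, the class of groups that coarsely embed into $L_p$ is closed under wreath products exactly when $p\le2$.

One might hope to recover a permanence theorem by allowing a worse target for the wreath product. Call a Banach space \emph{$\theta$-Hilbertian} if it is a complex interpolation space $[Y_0,Y_1]_\theta$ with $Y_1$ a Hilbert space. (These are the strictly $\theta$-Hilbertian spaces of \cite{Pi2}.) Such spaces are uniformly convex. As $\theta$ ranges over $(0,1)$, they include all commutative and noncommutative $L_q$ spaces with $1<q<\infty$ and, up to isomorphism, all superreflexive Banach lattices \cite{Pi1}. Our second theorem shows that this entire class is too small, however close to $1$ the original parameter is.

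\begin{thm}\label{thmtheta}
For every $\theta\in(0,1)$ there is a finitely generated group $H$ that coarsely embeds into a $\theta$-Hilbertian space and has the following property. For every nontrivial finitely generated group $G$ and every $\theta'\in(0,1)$, the group $G\wr H$ does not coarsely embed into any subspace of a quotient of a $\theta'$-Hilbertian space.
\end{thm}

Both groups are graphical small cancellation groups. We embed them using the following result, whose terms are defined in Section 2. For relators with suitable walls, Hilbert space embeddings were constructed in \cite{AO,Os}.

\begin{thm}\label{thmsc}
Let $H$ be defined by labelled graphs $\Gamma_n$ with small pieces. If the $\Gamma_n$ embed equi-coarsely into a Banach space $X$, then $H$ coarsely embeds into $X\oplus\ell_2$.
\end{thm}

Our relators are periodic graphs of large girth drawn in finite dimensional normed spaces, with Barnes--Wall lattices of periods. The drawing separates a point from its translates by the periods. We show that there is essentially no other way to do so: along suitable periods, every Lipschitz map into the target is affine up to a bounded error. Finally, a map of $G\wr H$ that is affine in the position of the lamplighter cannot detect a distant lamp.

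The relators combine the homology covers of \cite{AGS} with a form of the relative expansion of \cite{AT1}. We transfer spectral estimates to Banach spaces by interpolation, as in \cite{Pi2}, and smooth functions before differentiating them, as in \cite{MN}. The last step of Theorem \ref{thmp} uses the telescoping argument behind Markov convexity \cite{Bo,LNP}. The last step of Theorem \ref{thmtheta} uses two orthogonal frames from the Kochen--Specker configuration of \cite{Pe}.

\begin{rmk}
We do not decide whether a group can coarsely embed into a uniformly convex space while its lamplighter group embeds into no uniformly convex space at all. We also make no claim about equivariant embeddings of our groups.
\end{rmk}

\section{Small cancellation groups}

Let $\Gamma_1,\Gamma_2,\dots$ be connected, possibly infinite, graphs. Suppose that their edges are oriented and labelled by a finite set $S$, and that non-backtracking paths have reduced labels. The graphs \emph{define} the group $H$ generated by $S$ whose relations are the labels of closed paths. A \emph{piece} is a non-backtracking path whose label is also carried by a second path that is not its image under a label-preserving automorphism of $\bigsqcup\Gamma_n$. The graphs have \emph{small pieces} if each $\Gamma_n$ has finite girth $g_n\ge100$ and every piece in $\Gamma_n$ is shorter than $g_n/100$.

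This implies the condition $Gr'(1/6)$, so the following facts apply \cite[Lemmas 2.15 and 2.4, Theorem 2.12]{GS}.
\begin{itemize}
\item[(S1)] Each label-preserving map from $\Gamma_n$ to the Cayley graph of $H$ is an isometric embedding with convex image. We call the images \emph{relators}. A non-backtracking path in two different relators is a piece in each.
\item[(S2)] Every closed path bounds a diagram whose faces are bounded by simple cycles in relators, with faces that share an edge lying in different relators.
\item[(S3)] (Strebel) Divide the boundary of a disc diagram into two sides at two corners. Suppose that interior faces have at least seven maximal arcs, and that a face with only one exterior arc, contained in one side, has at least four interior arcs. Then either the diagram is a single face, or each corner lies inside the exterior arc of a face that has exactly one exterior and one interior arc.
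\end{itemize}
The hypotheses of (S3) hold at any face whose interior arcs are pieces and whose exterior arcs are geodesic.

Write $|x|$ for word length, and call a neighbor $x$ of $y$ a \emph{parent} if $|x|<|y|$. For a relator $\Lambda$, let $g_\Lambda$ be its girth and fix a vertex $o_\Lambda\in\Lambda$ of least length. The \emph{depth} of $x\in\Lambda$ is $\delta_\Lambda(x)=|x|-|o_\Lambda|$.

\begin{lem}\label{gate}
(i) A geodesic from $1$ to a vertex of $\Lambda$ first meets $\Lambda$ at distance less than $g_\Lambda/100$ from $o_\Lambda$, and then stays in $\Lambda$.

(ii) If $xy$ is an edge with $|x|\le|y|$, then either $x$ is the only parent of $y$, or the edge lies in a relator $\Lambda$ with $\delta_\Lambda(x)\ge g_\Lambda/3$.
\end{lem}

\begin{proof}
(i) The second assertion is convexity. Let $\gamma$ be the geodesic up to its first vertex $x'$ in $\Lambda$, and suppose $x'\ne o_\Lambda$. Let $\gamma'$ be a geodesic from $1$ to $o_\Lambda$. Discard the parts of $\gamma,\gamma'$ before their last common vertex, and join their ends by a simple path $\beta$ in $\Lambda$. The resulting simple cycle bounds a disc diagram as in (S2).

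A face lying in $\Lambda$ meets $\gamma\cup\gamma'$ at most in $x'$ and $o_\Lambda$. If such a face has an edge on $\beta$, remove it together with whatever it cuts off from $\gamma\cup\gamma'$. This leaves a smaller disc and replaces $\beta$ by another path in $\Lambda$. We may thus assume that no face along $\beta$ lies in $\Lambda$. Now glue a new face along $\beta$. Place one corner on its free side and the other at the common vertex of $\gamma,\gamma'$. All interior arcs of the old faces are pieces, so (S3) applies. The new face therefore has just one interior arc, and $\beta$ is a piece.

(ii) If $x$ is not the only parent of $y$, there are two geodesics from $1$ to $y$, or to the midpoint of $xy$, that end differently, one of them through $x$. Apply (S3) to the last simple bigon that they form. The face at the final corner is bounded by terminal segments of the two geodesics and at most one piece. If $\Lambda$ is its relator, one of these segments has length at least $0.49g_\Lambda$. Hence $\delta_\Lambda(x)\ge0.49g_\Lambda-1\ge g_\Lambda/3$.
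\end{proof}

By (i), we have $d(x,o_\Lambda)\le\delta_\Lambda(x)+g_\Lambda/100$ on $\Lambda$. Call $x\in\Lambda$ \emph{deep} in $\Lambda$ if $\delta_\Lambda(x)>g_\Lambda/50$. Every geodesic from $1$ to such a vertex ends with more than $g_\Lambda/100$ edges in $\Lambda$. So its parents lie in $\Lambda$, and by (S1) it is deep in no other relator.

We now cut the Cayley graph at random radii, in the spirit of probabilistic tree embeddings \cite{Ba}. Fix $\alpha\in\{1/6,1/4\}$ and choose independent uniform thresholds $t_\Lambda\in[\alpha g_\Lambda,(\alpha+1/12)g_\Lambda)$. Say that $\Lambda$ \emph{captures} $x\in\Lambda$ if $\delta_\Lambda(x)>t_\Lambda$. By (ii), a vertex $x\ne1$ that is not captured has a unique parent $x^-$. Suppose we are given vectors $e_x$ of norm at most $1$ in a Banach space, and $1$-Lipschitz maps $F_\Lambda$ from $\Lambda$ to that space with $F_\Lambda(o_\Lambda)=0$. Define a random map by $\Xi(1)=0$ and
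\[
\Xi(x)=\begin{cases}F_\Lambda(x)+\Xi(o_\Lambda)&\text{if $\Lambda$ captures $x$,}\\ e_x+\Xi(x^-)&\text{if $x$ is not captured.}\end{cases}
\]

\begin{lem}\label{stretch}
$\E\|\Xi(x)-\Xi(y)\|\le25$ for every edge $xy$.
\end{lem}

\begin{proof}
Assume $|x|\le|y|$ and use induction on $|y|$. In the second case of Lemma \ref{gate}(ii), both vertices are captured by the same relator, and the norm is at most $1$. In the first case the norm is at most $1$ unless $y$ is captured by a relator $\Lambda$ that does not capture $x$. This $\Lambda$ is determined by $y$. Writing $g=g_\Lambda$, the event in question is $\delta_\Lambda(x)\le t_\Lambda<\delta_\Lambda(x)+1$, which has probability at most $12/g$.

On this event, follow parents from $x$ to the first vertex $x'$ that is not deep in $\Lambda$. There are at most $g/3$ vertices before $x'$, and none is captured. Their parents are unique, so $x'$ does not depend on the thresholds. As $\|F_\Lambda(y)\|\le g/3+1+g/100$, we get
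\[
\|\Xi(x)-\Xi(y)\|\le g+\|\Xi(x')-\Xi(o_\Lambda)\|.
\]
The last term is independent of $t_\Lambda$. A geodesic from $o_\Lambda$ to $x'$ has at most $3g/100$ edges, and all its vertices have length less than $|y|$. By induction the last term has mean at most $3g/4$. In total, the expectation is at most $1+(12/g)(7g/4)=22$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmsc}]
First take $\alpha=1/6$ and $e_x=0$, and let the $F_\Lambda$ be the given embeddings into $X$, rescaled and translated. Then $\Phi=\E\,\Xi$ is $25$-Lipschitz. If $x,y\in\Lambda$ have depth greater than $g_\Lambda/4$, then $\Phi(x)-\Phi(y)=F_\Lambda(x)-F_\Lambda(y)$.

Next take $\alpha=1/4$. Let $e_x$ and $e_\Lambda$ be distinct basis vectors of $\ell_1$, and put $F_\Lambda(x)=d(x,o_\Lambda)e_\Lambda$. Regarding $\Xi(x)$ as a random variable gives a $25$-Lipschitz map $\Psi$ into an $L_1$ space.

Suppose $\|\Psi(x)-\Psi(y)\|\le s$, and fix an outcome with $\|\Xi(x)-\Xi(y)\|\le s$. Follow the recursions for $\Xi(x)$ and $\Xi(y)$ until they first meet. Each step records its length in one coordinate. These coordinates are distinct, except that the two final steps may use the same relator. Hence there are $x_0,y_0$ with $d(x,x_0)+d(y,y_0)\le s$ that are either equal or captured by the same $\Lambda$. In the second case their depths exceed $g_\Lambda/4$, so
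\[
\|F_\Lambda(x_0)-F_\Lambda(y_0)\|\le\|\Phi(x)-\Phi(y)\|+25s
\]
for the original embedding $F_\Lambda$ into $X$. Thus $(\Phi,\Psi)$ is a coarse embedding into $X\oplus L_1$. Finally, the square root of the $L_1$ metric is Hilbertian.
\end{proof}

\section{Lattices}

Let $d=2^N$ and identify $\R^d$ with the functions on $\F_2^N$. The norms $\|\cdot\|_p$ refer to the uniform probability measure, while $\xi\cdot x$ and $|\xi|$ are the unnormalized Euclidean product and norm. Fix $p\ge2$ and put $c_j=\min\{N,\lfloor pj\rfloor\}$. Let $B_p\subset\Z^d$ be the lattice generated by the functions $2^j\1_W$, where $j\ge0$ and $W$ is an affine subspace of codimension $c_j$. It has full rank, and $B_2$ is a Barnes--Wall lattice \cite{BW}.

We will use the following parity bound. A nonempty subset of $\F_2^N$ that meets every affine subspace of codimension $c$ evenly has at least $2^{c+1}$ points. Indeed, from a smaller set we could isolate one point in at most $c$ steps, each time splitting by a hyperplane and keeping the smaller nonempty part.

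\begin{lem}\label{lattice}
(i) If $x\in B_p$ is divisible by $2^k$ in $\Z^d$ and $c_k<N$, then $x/2^k$ has even sum over every affine subspace of dimension $c_k+1$.

(ii) Every nonzero $x\in B_p$ has $\|x\|_p\ge1$.

(iii) If $\xi\ne0$ and $\xi\cdot B_p\subset\Z$, then $|\xi|\ge1/2$.
\end{lem}

\begin{proof}
(i) The sum of each generator $2^j\1_W$ over such a subspace is divisible by $2^{k+1}$. This is clear for $j>k$. For $j\le k$, the intersection with $W$ is empty or has dimension at least $c_k+1-c_j\ge k-j+1$.

(ii) Let $2^k$ be the largest power of $2$ dividing $x$. By (i) and the parity bound, $x/2^k$ is odd at $2^{N-c_k}$ or more points. This is also true when $c_k=N$. So $\|x\|_p^p\ge2^{pk-c_k}\ge1$.

(iii) Let $k\ge0$ be least with $2^k\xi\in\Z^d$. We may assume $k\ge1$. The set where $2^k\xi$ is odd meets every affine subspace of codimension $c_{k-1}$ evenly, so it has at least $2^{c_{k-1}+1}$ points. This forces $c_{k-1}<N$, hence $c_{k-1}\ge2(k-1)$. Therefore $|\xi|^2\ge1/2$.
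\end{proof}

Our construction starts from a lattice $B=B_p$, a norm $\|\cdot\|_X$ on $\R^d$, and an integer $L\ge1$, given for all large $N$. We require:
\begin{itemize}
\item[(A1)] Nonzero vectors of $B$ have $X$-norm at least $1$, and coordinate vectors have $X$-norm at most $1$.
\item[(A2)] A uniformly random $u\in\{-L,\dots,L\}^d$ has $\|u\|_X\le1$ with probability $1-o(1)$ as $N\to\infty$.
\end{itemize}
By Lemma \ref{lattice}, these hold for $B_p$ with $\|\cdot\|_X=\|\cdot\|_p$ and $L=1$. The second example is as follows.

\begin{lem}\label{norm}
For $15/16\le\theta<1$ there is a $\theta$-Hilbertian norm on $\C^d$ with $\|\cdot\|_X\le\|\cdot\|_2$ for which (A1) and (A2) hold with $B=B_2$ and $L=\lfloor d^{(1-\theta)/16}\rfloor$.
\end{lem}

\begin{proof}
Let $\mathcal A$ consist of the $y\in B_2$ with $0<\|y\|_2\le d^{(1-\theta)/2}$. Put $\|x\|_0=\max_{y\in\mathcal A}|\langle x,y\rangle|/\|y\|_2$, using the inner product of $L_2$. The characters of $\F_2^N$ belong to $\mathcal A$, so $d^{-1/2}\|x\|_2\le\|x\|_0\le\|x\|_2$. Let $X$ be the interpolation space with parameter $\theta$ between $\|\cdot\|_0$ and $\|\cdot\|_2$. Then
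\[
d^{-(1-\theta)/2}\|x\|_2\le\|x\|_X\le\|x\|_0^{1-\theta}\|x\|_2^\theta\le\|x\|_2.
\]
This gives $\|x\|_X\ge1$ for nonzero $x\in B_2\setminus\mathcal A$. For $x\in\mathcal A$, the functional $\langle\cdot,x\rangle/\|x\|_2$ has norm at most $1$ at both endpoints, so $\|x\|_X\ge\|x\|_2\ge1$. This proves (A1).

To count $\mathcal A$, let $k=\lfloor N/8\rfloor$. If $j<k$ and $x\in B_2$ is divisible by $2^j$, then Lemma \ref{lattice}(i) says that $x/2^j$ modulo $2$ is a polynomial of degree at most $2j$. Since $\sum_{i\le N/4}\binom Ni\le d^{0.82}$, the lattice $B_2$ has at most $2^{kd^{0.82}}$ residues modulo $2^k$. An element of $\mathcal A$ is determined by its residue and its coordinates of absolute value at least $2^{k-1}$. There are at most $d^{2-\theta}4^{1-k}\le16d^{13/16}$ such coordinates, each bounded by $d$. So $\log|\mathcal A|\le d^{5/6}$ for large $N$.

By Hoeffding's inequality, $\|u\|_0>Ld^{-1/16}$ has probability at most $2|\mathcal A|\exp(-d^{7/8}/2)=o(1)$. As $\|u\|_2\le L$, this proves (A2).
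\end{proof}

A random vector $x\in B$, taking finitely many values, is \emph{diffuse} if
\[
\E(\xi\cdot x)^2\le\epsilon_NL^2|\xi|^2\qquad(\xi\in\R^d),
\]
where $\epsilon_N$ decays exponentially in $N$. We say that $x'$ is \emph{diffuse given $x$} if this holds for $x'$ conditionally on each value of $x$, with a common $\epsilon_N$.

\section{The relators}

Fix $B,X,L$ satisfying (A1) and (A2), and an integer $R\ge2$. Throughout, $N$ is large in terms of $R$. Let $\nu$ be a probability measure on $\{x\in B:\|x\|_X\le2\}$. Let $\sigma$ be the average of $\nu$ and the law of the vector $u$ in (A2) conditioned on $\|u\|_X\le1$. Put
\[
V=\Z^d,\qquad M=RB,\qquad e(t)=e^{2\pi it}.
\]
The support of $\sigma$ generates $V$. The uniform measure on $\{-L,\dots,L\}$ has Fourier transform of modulus at most $\exp(-c\min\{1,L^2t^2\})$ for $|t|\le1/2$, with $c>0$ absolute. Hence, after decreasing $c$,
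\begin{equation}\label{sigma}
\E_{u\sim\sigma}|1-e(\xi\cdot u)|^2\ge c\min\{1,L^2|\xi|^2\}-o(1),\qquad\xi\in[-1/2,1/2]^d.
\end{equation}

Let $s_1,\dots,s_{30}$ freely generate a subgroup of $\mathrm{SL}_2(\Z)$. Let $Q=\mathrm{SL}_2(\F_q)$, where the prime $q$ is large in terms of all previous choices. The Cayley graph of $Q$ with these generators has girth $\gtrsim\log q$ \cite{Ma}. The Cayley graph with generators $s_1,s_2$ has a spectral gap independent of $q$ \cite{BG}, and so has diameter $\lesssim\log q$. Choose $\omega:Q\to\operatorname{supp}\sigma$ that takes each value $u$ at least $\sigma(u)|Q|/2$ times.

Put $\bar Z=Q\times V/M$ and $K=\F_2^{\{1,2,3\}\times\bar Z}$. For $y=(g,\bar v)\in\bar Z$ write $ys_i=(gs_i,\bar v)$. We define $\alpha_i:\bar Z\to K$ as follows. For $i\le3$, let $\alpha_i(y)$ be the basis vector indexed by $(i,y)$. For $i\ge4$, choose the maps so that, for every nontrivial character $\kappa$ of $K$ and every $\phi:\bar Z\to\{\pm1\}$,
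\begin{equation}\label{frust}
\kappa(\alpha_i(y))\phi(ys_i)\ne\phi(y)\quad\text{for at least a quarter of the pairs $(i,y)$ with $i\ge4$.}
\end{equation}
By Hoeffding's inequality, a random choice fails with probability at most $2^{4|\bar Z|}e^{-27|\bar Z|/8}<1$.

On $Z=Q\times V\times K$ define permutations
\[
\pi_i(g,v,k)=\big(gs_i,\ v+\1_{\{i=3\}}\omega(g),\ k+\alpha_i(g,v+M)\big).
\]
The graph $\Gamma$ joins $z$ to $\pi_iz$ by a \emph{short edge} if $i\le3$, and by a new path of length $R$ if $i\ge4$. The group $M\times K$ acts freely on $\Gamma$ by translations, with a finite quotient graph $\Theta$. The short edges will give estimates independent of $R$. The long paths will give estimates that depend on $R$ but not on $N$.

For characters $\chi$ of $M$ and $\kappa$ of $K$, let $\mathcal F_{\chi,\kappa}$ be the space of $f:Z\to\C$ that transform by $\chi\otimes\kappa$. We norm it by the mean of $|f|^2$ over $\bar Z$. Write
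\[
\|\nabla f\|=\max_{i\le3}\|f\circ\pi_i-f\|,\qquad\|\nabla^+f\|=\max_{i\le30}\|f\circ\pi_i-f\|.
\]
Let $T$ and $T_+$ be the averages of the operators $(2+\pi_i+\pi_i^{-1})/4$ over $i\le3$ and over $i\le30$, respectively.

\begin{lem}\label{spec}
(i) If $f\in\mathcal F_{\chi,1}$, then $\E_{u\sim\sigma}\|f(\cdot+u)-f\|^2\lesssim\|\nabla f\|^2$.

(ii) If $f\in\mathcal F_{1,1}$, then $\|f-\E f\|\lesssim R\|\nabla f\|$.

(iii) If $\kappa\ne1$ and $f\in\mathcal F_{\chi,\kappa}$, then $\|f\|\lesssim R\|\nabla^+f\|$.

(iv) There is an absolute $\gamma>0$ with the following property. If $T$ has norm greater than $1-\gamma$ on $\mathcal F_{\chi,\kappa}$, then some $\xi$ with $|\xi|\le1/L$ satisfies $\chi(2m)=e(\xi\cdot m)$ for all $m\in M$.
\end{lem}

\begin{proof}
(i) Let $\bar f$ be the average of $f$ over $Q$. The spectral gap for $s_1,s_2$ gives $\|f-\bar f\|\lesssim\|\nabla f\|$. Hence $\|\bar f\circ\pi_3-\bar f\|\lesssim\|\nabla f\|$. The square of the left side is the mean over $g$ of $\|\bar f(\cdot+\omega(g))-\bar f\|^2$, and the claim follows from the choice of $\omega$.

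(ii) A nontrivial character $e(\xi\cdot v)$ of $V/M$ has $|\xi|\ge1/(2R)$, by Lemma \ref{lattice}(iii). Expand $\bar f$ in characters and use (i) and \eqref{sigma}.

(iii) Let $\|f\|=1$ and $\epsilon=\|\nabla^+f\|$. Applying (ii) to $|f|$ gives $\||f|-1\|\lesssim R\epsilon$. Write $f=|f|f'$ with $f'\in\mathcal F_{\chi,\kappa}$ of modulus one. Then $\|\nabla^+f'\|\lesssim R\epsilon$. Fix coset representatives for $V/M$, and let $\phi:\bar Z\to\C$ record the values of $f'$ at these representatives with $k=0$. Apply \eqref{frust} to the sign of $\operatorname{Re}(e(t)\phi)$, with $t$ uniform in $[0,1]$. Two unit complex numbers $w,w'$ receive different signs with probability at most $|w-w'|/2$. So $|\kappa(\alpha_i(y))\phi(ys_i)-\phi(y)|$ has mean at least $1/2$. Thus $\|\nabla^+f'\|\ge1/2$, and $\epsilon\gtrsim1/R$.

(iv) Since $T\ge0$, there is a unit vector $f$ with $\|\nabla f\|^2\le12\gamma$. The map $w\mapsto w^2/|w|$ is $2$-Lipschitz on $\C$. So $f^2/|f|$ is a unit vector of $\mathcal F_{\chi^2,1}$ with gradient at most $2\|\nabla f\|$. Expand it in the characters of $V$ that extend $\chi^2$. By (i), one of them satisfies $\E_\sigma|1-e(\xi\cdot u)|^2\lesssim\gamma$. For small $\gamma$, \eqref{sigma} gives $|\xi|\le1/L$.
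\end{proof}

\begin{lem}\label{geom}
The graph $\Gamma$ is connected. The graph $\Theta$ has degree at most $60$, girth $\gtrsim\log q$, and diameter $\lesssim\log q$. Any sequence of the graphs $\Gamma$ with $R\to\infty$ embeds equi-coarsely into the corresponding spaces $X\oplus\ell_2$.
\end{lem}

\begin{proof}
The graph $\Theta$ is a subdivision of a cover of the Cayley graph of $Q$, which gives the degree and girth bounds. Each set $Q\times\{\bar v\}$ has diameter $\lesssim\log q$ and relative size $1/|V/M|$ in $\bar Z$. By the gap in Lemma \ref{spec}(ii), the distance between two such sets is bounded independently of $q$. This gives the diameter bound.

If $\Gamma$ were disconnected, some nontrivial character $\chi\otimes\kappa$ would be trivial on the stabilizer of a component. This would give a nonzero $f\in\mathcal F_{\chi,\kappa}$ with $\nabla^+f=0$. Lemma \ref{spec}(iii) forces $\kappa=1$, and (i) then forces $\chi=1$.

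For $z=(g,v,k)$ and $z'=(g',v',k')$, let $n(z,z')$ be the Hamming weight of $k+k'$ if their images in $\Gamma/M$ are joined by short edges. Otherwise let it be $\infty$. The kernel $e^{-n/R}$ is positive semidefinite, so there is $\beta:Z\to\ell_2$ with
\[
\|\beta(z)-\beta(z')\|^2=R\big(1-e^{-n(z,z')/R}\big).
\]
Put $F(z)=(v,\beta(z))$. It changes by $O(1)$ along a short edge and by at most $\sqrt R$ between the ends of a long path.

Suppose that $\|F(z)-F(z')\|\le s\le\sqrt R/4$. Then $n=n(z,z')\le2s^2$. View $k+k'$ as a set of $n$ short edges of $\Theta$. Its boundary modulo $2$ is the sum of the images of $z$ and $z'$. As $n$ is less than the girth, this set is a path between those images, possibly empty. Its lift from $z$ ends at $z'+m$ for some $m\in M$ with $\|m\|_X\le2n+s<R$. By (A1), $m=0$. Thus $d(z,z')\le2s^2$.

Extend $F$ affinely along the long paths. Also give each long path its own orthogonal plane, and map it by arc length onto a circle of length $R$ through the origin of that plane. The resulting map is $O(1)$-Lipschitz. Two vertices whose images are within $s$ are either within $O(s)$ of each other or both within $O(s)$ of $Z$. They are therefore at distance $O(1+s^2)$ whenever $s\le c\sqrt R$, for a small absolute $c$.

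For each single graph, $F$ is a coarse embedding, because $M$ acts cocompactly and translates the first coordinate of $F$. For a given $s$, only finitely many graphs in the sequence have $c\sqrt R<s$. So the embeddings are equi-coarse.
\end{proof}

We can now define the groups. For $n\ge1$ take $R=n+1$, together with values of $N$ and $\nu$ to be specified in Sections 6 and 7. Choose rapidly increasing primes $q$, and call the resulting graphs $\Gamma_n$ and $\Theta_n$. They have bounded degree, rapidly increasing girth, and $\operatorname{diam}\Theta_n\lesssim\operatorname{girth}\Theta_n$. Under these hypotheses, Osajda's theorem \cite[Theorem 2.7]{Os} gives a reduced labelling of $\bigsqcup\Theta_n$ by a finite set such that no non-backtracking path in $\Theta_n$ of length at least $\operatorname{girth}(\Theta_n)/100$ has the same label as another path.

Lift this labelling to the $\Gamma_n$, as in \cite{AO}. Two such long paths with the same label differ by a deck transformation, so the $\Gamma_n$ have small pieces. \emph{We let $H$ be the group they define.} By (S1), each $\Gamma_n$ is isometrically embedded in its Cayley graph. By Lemma \ref{geom} and Theorem \ref{thmsc}, $H$ coarsely embeds into any Banach space that contains the spaces $X\oplus\ell_2$ with uniformly bounded distortion.

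\section{Almost affine maps}

For $2\le r<\infty$, say that a Banach space $Y$ has property $(\mathrm H_r)$ if every linear map $U$ between function spaces on finite weighted sets satisfies
\[
\|U\otimes I_Y\|_{L_r(Y)\to L_r(Y)}\le\|U\|_{2\to2}^{2/r}\,\|U\|_{\infty\to\infty}^{1-2/r}.
\]
The space $L_p$ has $(\mathrm H_p)$ by the Riesz--Thorin theorem. A $\theta$-Hilbertian space is $2/r$-Hilbertian for every $r\ge2/\theta$, by reiteration. It then has $(\mathrm H_r)$, since $L_r([Y_0,Y_1]_{2/r})=[L_\infty(Y_0),L_2(Y_1)]_{2/r}$; see \cite{BL}. Property $(\mathrm H_r)$ passes to subspaces and quotients.

Let $Y$ have $(\mathrm H_r)$, and let $\Phi:G\wr H\to Y$ be $1$-Lipschitz. Fix a nontrivial generator of $G$ and one of the graphs $\Gamma\subset H$. For a finite set $a\subset Z$ and a point $z\in Z$, let $f(a,z)$ be the value of $\Phi$ when the lamplighter is at $z$, the lamps in $a$ equal that generator, and all other lamps are trivial.

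Put $Z[n]=Q\times\{-n,\dots,n\}^d\times K$ and fix a nonprincipal ultrafilter $\mathcal U$. For bounded $\varphi(a,z)$ define a seminorm by
\[
\|\varphi\|^r=\lim_{n\to\mathcal U}\E\|\varphi(a,z)\|_Y^r,
\]
where $z\in Z[n]$ and $a\subset Z[2n]$ are uniformly random. If $\varphi$ also depends on random lattice vectors, we include the expectation over them in $\|\varphi\|^r$. The function $f$ may be unbounded, but all its differences used below are bounded.

An operator with finite propagation that acts on the variable $z$ satisfies the estimate $(\mathrm H_r)$ for this seminorm, in terms of its norms on $\ell_2(Z)$ and $\ell_\infty(Z)$. To see this, truncate to slightly larger boxes and note that their boundaries are negligible. If the operator commutes with $M\times K$, its norm on $\ell_2(Z)$ is the supremum of its norms on the spaces $\mathcal F_{\chi,\kappa}$.

For $x\in B$, put
\[
\tau_x\varphi(a,z)=\varphi(a,z+2Rx),\qquad\Delta_x=\tau_x-1,\qquad h=T^Nf.
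\]
The $\tau_x$ are isometries commuting with $T$. From now on, $o(1)$ refers to $N\to\infty$, uniformly in $q$, $Y$ and $\Phi$, with the other parameters fixed.

\begin{lem}\label{smooth}
There are constants $C=C(r)$ and $A=A(r,R)$ such that:

(i) If $x$ has law $\nu$, then $\|\Delta_xh\|\le\|\Delta_xf\|\le A$.

(ii) If $x$ is diffuse, then $\|\Delta_{lx}(f-h)\|\le C+o(1)$ for each fixed integer $l\ge1$.

(iii) If the law of $x$ is at most a fixed multiple of $\nu$, and $x'$ is diffuse given $x$, then $\|\Delta_{x'}\Delta_xh\|=o(1)$.
\end{lem}

\begin{proof}
(i) Let $\Pi$ average over $K$. By Lemma \ref{spec}(iii), $T_+^t(1-\Pi)$ has norm at most $(1-c/R^2)^t$ on $\ell_2(Z)$. Its norm on $\ell_\infty(Z)$ is at most $2$. Since $\|(1-T_+)f\|\le R$, property $(\mathrm H_r)$ gives
\[
\|f-\Pi f\|\le\sum_{t\ge0}\|T_+^t(1-\Pi)(1-T_+)f\|\le C(r)R^3.
\]
Let $\bar f$ be the average of $\Pi f$ over $Q$. The same argument with the generators $s_1,s_2$ gives $\|\Pi f-\bar f\|\le C(r)$. As in Lemma \ref{spec}(i), translation by a vector with law $\sigma$ moves $\bar f$ by at most a constant depending on $r$. Since $\nu\le2\sigma$, the triangle inequality along $2R$ such translations bounds $\|\Delta_x\bar f\|$. This bounds $\|\Delta_xf\|$, and $T$ is a contraction.

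(ii) Consider the map $\varphi\mapsto\Delta_{lx}T^t\varphi$, whose values are functions of $x$ as well as $z$. Its $L_\infty$ norm is at most $2$. On $\mathcal F_{\chi,\kappa}$, either $\|T\|\le1-\gamma$ or Lemma \ref{spec}(iv) gives
\[
\E|\chi(2Rlx)-1|^2=\E|e(Rl\,\xi\cdot x)-1|^2\le(2\pi Rl)^2\epsilon_N.
\]
Property $(\mathrm H_r)$ now yields
\begin{equation}\label{decay}
\|\Delta_{lx}T^t\varphi\|\le2\big((1-\gamma)^t+\pi Rl\sqrt{\epsilon_N}\big)^{2/r}\|\varphi\|.
\end{equation}
Apply this to $\varphi=(1-T)f$, which has norm at most $1$, and sum over $0\le t<N$. The second terms contribute $o(1)$ because $\epsilon_N$ is exponentially small.

(iii) Condition on $x$, apply \eqref{decay} to $x'$ with $l=1$, $t=N$ and $\varphi=\Delta_xf$, and use (i).
\end{proof}

We need one more consequence of $(\mathrm H_r)$. Let $E_1,\dots,E_m$ be commuting averaging operators that are self-adjoint on $L_2$ with $0\le E_i\le1$. They may be averages of translations, or averages over switching lamps. Put $U_i=(1-E_i)E_1\cdots E_{i-1}$. These operators are positive semidefinite, their sum is at most $1$, and each has $L_\infty$ norm at most $2$. Thus $\varphi\mapsto(U_i\varphi)_i$ is a contraction from $L_2$ to $\ell_2(L_2)$, and
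\begin{equation}\label{cotype}
\sum_{i=1}^m\|U_i\varphi\|^r\le2^r\|\varphi\|^r.
\end{equation}

The next proposition is the only place where we use the lamps.

\begin{prop}\label{crit}
There is $\eta=\eta(r,R)>0$ with the following property. Let $x$ be a nonzero diffuse random vector with law at most $2\nu$. If $N$ is large enough and $\|\Delta_x^2h\|\le\eta$, then two elements of $G\wr H$ at distance at least $R$ have images under $\Phi$ at distance at most $2C(r)+11$.
\end{prop}

\begin{proof}
Write $\tau=\tau_x$ and $C=C(r)$. For $l\in\Z$ put
\[
D_l\varphi(a,z)=\tfrac12\big(\varphi(a,z)-\varphi(a\triangle\{z+2Rlx\},z)\big).
\]
These are commuting contractive projections, and $\tau D_l=D_{l+1}\tau$. Switching the lamp under the lamplighter is one step, so $\|D_0f\|\le1$.

Let $u=\Delta_xh$. Then $\|u\|\le2A$ and $\|\tau^iu-u\|\le|i|\eta$. We will choose integers $m,k$ depending only on $r,R$, and take $N$ so large that the error in Lemma \ref{smooth}(ii) is at most $1$ for $l\le mk$. As $\Delta_{lx}h=\sum_{0\le i<l}\tau^iu$, we then have
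\[
\|\Delta_{lx}f-lu\|\le C+1+l^2\eta.
\]
On the other hand, $D_0D_l\Delta_{lx}f=D_0\tau^lD_0f-D_lD_0f$ has norm at most $2$. Divide by $l$ and conjugate by $\tau^i$. For $i\ge0$ and $1\le l\le mk$ this gives
\[
\|D_iD_{i+l}u\|\le\frac{C+3}l+(i+l)\eta,\qquad\|D_iu\|\ge\|D_0u\|-i\eta.
\]
Apply \eqref{cotype} with $E_i=1-D_{ik}$. Some $i\le m$ has $\|U_iu\|\le4Am^{-1/r}$, and
\[
\|U_iu-D_{ik}u\|\le\sum_{j<i}\|D_{jk}D_{ik}u\|.
\]
Hence
\[
\|D_0u\|\le4Am^{-1/r}+\frac{m(C+3)}k+2m^2k\eta.
\]
Choose $m$, then $k$, then $\eta$ so that each term is at most $1$. It follows that $\|D_0\Delta_xf\|\le C+4$, and so $\|D_{-1}f\|=\|D_0\tau f\|\le C+5$.

Thus, for some $a,z,x$, switching the lamp at $z-2Rx$ changes $f(a,z)$ by at most $2C+11$. Each edge of $\Gamma$ changes the $V$-coordinate by at most $2$ in $X$-norm, while $\|2Rx\|_X\ge2R$. So this lamp is at distance at least $R$ from $z$ in $\Gamma$, and hence in $H$.
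\end{proof}

Since $C(r)$ does not depend on $R$, it remains to arrange $\|\Delta_x^2h\|\le\eta(r,R)$ for arbitrarily large $R$. In both cases we will use Lemma \ref{smooth}(iii) in the following way. Suppose that a fixed Laurent polynomial in random translations belongs to the ideal generated by finitely many products $\Delta_{x'}\Delta_x$ as in (iii). Then it sends $h$ to a function of norm $o(1)$.

\section{The spaces $L_p$}

\begin{proof}[Proof of Theorem \ref{thmp}]
Take $B=B_p$, $\|\cdot\|_X=\|\cdot\|_p$ and $L=1$. The space $L_p$ contains the spaces $X\oplus\ell_2$ with bounded distortion, so $H$ coarsely embeds into $L_p$. For the wreath product, take $r=p$.

Fix an integer $J$, and put $j_0=\lfloor N/p\rfloor-J$. For $0\le i<J$, let $x_i=2^j\1_W$, where $j=j_0+i$ and $W$ is a uniformly random affine subspace of codimension $c_j$. Then $\|x_i\|_p\le2$. Let $\nu_i$ be the law of $x_i$, let $x$ have law $\frac1J\sum_i\nu_i$, and set
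\[
\nu=\frac12\nu_0+\frac1{2J}\sum_{i<J}\nu_i.
\]
If $W$ is uniform among the translates of a fixed subspace of codimension $c_j$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{diff}
\E(\xi\cdot2^j\1_W)^2\le4^j|W|2^{-c_j}|\xi|^2\le2^{p(J+1)+2}\,2^{-(p-2)j}|\xi|^2.
\end{equation}
Since $p>2$, the vector $x$ is diffuse.

Fix $i$. Split the support of $x_0$ into $n=2^{c_{j_0+i}-c_{j_0}}$ parallel affine subspaces of codimension $c_{j_0+i}$, choosing their direction and order uniformly at random. Note that $2^{pi-1}\le n\le2^{pJ+1}$. This writes $2^ix_0=w_1+\dots+w_n$, where each $w_l$ has law $\nu_i$. Given $w_l$, the support of any other $w_{l'}$ is uniform among the other translates of the support of $w_l$. By \eqref{diff}, with an extra factor $2$, the vector $w_{l'}$ is diffuse given $w_l$.

We compute modulo the ideal generated by the products $\Delta_{w_l}\Delta_{w_{l'}}$ with $l\ne l'$. We have $\Delta_{2^ix_0}\equiv\sum_l\Delta_{w_l}$, and hence $\Delta_{2^ix_0}^2\equiv\sum_l\Delta_{w_l}^2$. For a fixed integer $k$, put
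\[
E_l=\frac1{k^2}\sum_{0\le s,t<k}\tau_{w_l}^{s-t}.
\]
Then $0\le E_l\le1$ on $L_2$, the operator $1-E_l$ is a multiple of $\Delta_{w_l}$, and $E_l\Delta_{w_l}$ has norm at most $2/k$. With $U_l$ as in \eqref{cotype}, we get
\[
U_l\Delta_{2^ix_0}^2\equiv(1-E_l)\Delta_{w_l}^2.
\]
Choose $l$ for which the left side applied to $h$ has least norm. By \eqref{cotype},
\[
\|\Delta_{x_i}^2h\|\le2n^{-1/p}\|\Delta_{2^ix_0}^2h\|+\frac2k\|\Delta_{x_i}h\|+o(1).
\]
Here $\|\Delta_{x_i}h\|\le(2J)^{1/p}A$, and $k$ is arbitrary. Therefore
\begin{equation}\label{split}
\|\Delta_{x_i}^2h\|\le2^{2-i}\|\Delta_{2^ix_0}^2h\|+o(1).
\end{equation}

Property $(\mathrm H_p)$ implies Clarkson's inequality $\|u+u'\|^p+\|u-u'\|^p\le2^{p-1}(\|u\|^p+\|u'\|^p)$. Applied to $u=\tau_y\Delta_yh$ and $u'=\Delta_yh$, it gives
\[
\|\Delta_{2y}h\|^p+\|\Delta_y^2h\|^p\le2^p\|\Delta_yh\|^p.
\]
Take $y=2^ix_0$, divide by $2^{pi}$, and sum over $i$. The sum telescopes to
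\[
\sum_{i<J}2^{-pi}\|\Delta_{2^ix_0}^2h\|^p\le2^p\|\Delta_{x_0}h\|^p\le2^{p+1}A^p.
\]
Together with \eqref{split}, this shows that $\|\Delta_x^2h\|\le16AJ^{-1/p}+o(1)$.

The constants $A$ and $\eta$ depend only on $p$ and $R$. For each $R$ we can therefore choose $J$, and then $N$, so that Proposition \ref{crit} applies to every $1$-Lipschitz $\Phi$. Use these choices to define $H$. Every Lipschitz map $G\wr H\to L_p$ then keeps arbitrarily distant pairs at bounded distance, so it is not a coarse embedding.
\end{proof}

The proof excludes every target with $(\mathrm H_p)$, including noncommutative $L_p$ spaces.

\section{Interpolation spaces}

\begin{proof}[Proof of Theorem \ref{thmtheta}]
By reiteration we may assume $\theta\ge15/16$. Take $B=B_2$, with $X$ and $L$ as in Lemma \ref{norm}. The $\ell_{2/\theta}$-sum of $\ell_2$ and all the spaces $X$ is $\theta$-Hilbertian, and $H$ coarsely embeds into it.

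Let $x=(-1)^P$, where $P$ is a uniformly random polynomial of degree at most $2$ on $\F_2^N$, and let $\nu$ be its law. To see that $x\in B_2$, first note that $B_2$ is closed under pointwise products. Indeed, an intersection of subspaces of codimensions $c_j$ and $c_k$ is a disjoint union of subspaces of codimension $c_{j+k}$. Also, $(-1)^P\in B_2$ for each monomial $P$ of degree at most $2$. We have $\|x\|_X\le\|x\|_2=1$.

Let $\zeta,\zeta'$ be independent uniform characters of $\F_2^N$, independent of $x$. Parseval's identity gives $\E_\zeta(\xi\cdot\zeta x)^2=|\xi|^2$. Since $L$ grows exponentially in $N$, the vector $\zeta x$ is diffuse given $x$. It has the same law as $x$, so $x$ is diffuse too. Put
\[
x_2=\zeta x,\qquad x_3=\zeta'x,\qquad x_4=-\zeta\zeta'x,
\]
\[
y=\tfrac12(x+x_2+x_3+x_4),\qquad y'=\tfrac12(x+x_2-x_3-x_4)=\zeta y.
\]
Each of $x_2,x_3,x_4$ is diffuse given $x$. The function $(1+\zeta+\zeta'-\zeta\zeta')/2$ equals $-1$ where $\zeta=\zeta'=-1$, and equals $1$ elsewhere. It is thus $-1$ raised to a product of two linear forms. It follows that $y$ has law $\nu$ and is independent of $(\zeta,\zeta')$. Hence $y'$ is diffuse given $y$.

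We compute modulo the ideal generated by $\Delta_x\Delta_{x_2}$, $\Delta_x\Delta_{x_3}$, $\Delta_x\Delta_{x_4}$ and $\Delta_y\Delta_{y'}$. In any multiple of $\Delta_x$ we may replace $\tau_{x_2},\tau_{x_3},\tau_{x_4}$ by $1$. Since $2y=x+x_2+x_3+x_4$ and $y-y'=x_3+x_4$, we may also replace $\tau_x$ by $\tau_y^2$, and $\tau_y$ by $\tau_{y'}$. Therefore
\[
\Delta_x^3\equiv\Delta_x(\tau_y^2-1)^2=\Delta_x(\tau_y+1)^2\Delta_y^2\equiv\Delta_x(\tau_y+1)^2\Delta_y\Delta_{y'}\equiv0.
\]
So $\|\Delta_x^3h\|=o(1)$, for every fixed $r$ and $R$.

For each integer $k\ge1$, the identity $(\tau_x^k-1)\Delta_xh=\sum_{0\le i<k}\tau_x^i\Delta_x^2h$ gives
\[
\|\Delta_x^2h\|\le\frac{2A}k+k\|\Delta_x^3h\|.
\]
As $k$ is arbitrary, $\|\Delta_x^2h\|=o(1)$.

For each $R$, choose $N$ so large that Proposition \ref{crit} applies for all integers $r$ with $2\le r\le R$, and use these choices to define $H$. A subspace $Y$ of a quotient of a $\theta'$-Hilbertian space has $(\mathrm H_r)$ for some integer $r$. Thus every $1$-Lipschitz map $G\wr H\to Y$ sends pairs at arbitrarily large distance to pairs at distance at most $2C(r)+11$. Hence $G\wr H$ has no coarse embedding into $Y$.
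\end{proof}

\end{document}
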